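\documentclass[pra,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title{Exact topological phase diagram of optical Raman superlattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A four-band tight-binding model predicts that optical Raman superlattices host chiral insulators and quantum spin Hall insulators with spin Chern numbers $\pm1$. Here we determine the topological invariants of the underlying continuum Hamiltonian exactly, in every energy gap and at every lattice depth. We show that the $n$th gap of each spin sector closes precisely at the zeros of an explicit polynomial in the complex laser amplitudes, and that the spin Chern number of an arbitrary pump cycle is the winding number of this polynomial. It follows that the phase-locked cycle proposed earlier never gives opposite spin Chern numbers. Modulating two laser amplitudes instead gives quantum spin Hall phases with arbitrarily large spin Chern numbers, and single-lap cycles in the $n$th gap realize all $(2n+1)^2$ pairs with $|C_\pm|\le n$. The same formula locates every transition of the spinless bichromatic Thouless pump in closed form.
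\end{abstract}

\maketitle

\section{Introduction}

Two standing waves with periods in the ratio $2:1$ are a standard setting for band topology with cold atoms. They have been used to measure Zak phases~\cite{Atala} and to realize Thouless pumping~\cite{Thouless,Lohse,Nakajima}. Their two lowest bands are usually described by a tight-binding model, while the higher bands have been treated numerically~\cite{Wang,Lohse}. In particular, Lohse \emph{et al.}~\cite{Lohse} found a cascade of Chern transitions in the computed band structure, observed the first one, and estimated its position for deep lattices. Weak lattices have been analyzed by perturbation theory~\cite{Wei}. Spin-dependent superlattices~\cite{Mei,Schweizer} give access to the spin pump of Fu and Kane~\cite{FuKane}.

Optical Raman lattices offer another way to make band topology depend on spin~\cite{Liu,Wu,Song}. Zhang \emph{et al.}~\cite{Zhang} combined the two ideas into an optical Raman superlattice. They projected it onto a four-band model with a spin-rotation symmetry and obtained four chiral phases, a double Chern insulator with $(C_+,C_-)=(1,1)$, and two quantum spin Hall phases with $(C_+,C_-)=\pm(1,-1)$. That analysis is limited to the lowest gap of a deep lattice, and it treats the hopping amplitudes as free parameters.

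In this paper, we solve the topological problem without the projection. First, we locate all closings of all gaps, for arbitrary laser amplitudes and phases. Second, we obtain the quantized spin Zak phases at every filling. Third, we prove our main result, Eq.~(\ref{main}), which gives the spin Chern numbers of any cycle in any gap. It shows that the cycle of Ref.~\cite{Zhang} cannot reach its two quantum spin Hall phases. It also shows how the same lasers produce these phases, and infinitely many others.

We build on the theory of the Whittaker--Hill equation, which describes two harmonics with a common center of inversion. For that case the closed gaps were identified by Magnus and Winkler~\cite{MW} and by Djakov and Mityagin~\cite{DM1}, who also found the gap widths at weak coupling~\cite{DM2}. The same degeneracies appear in the planar pendulum~\cite{Schmidt} and as Dirac points of bichromatic lattices~\cite{Yamakoshi}. A pump with nonzero Chern number must leave this symmetric family. To our knowledge, the gap criterion at arbitrary relative phase, the winding formula and its consequences for spin pumps are new.

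Section II defines the continuum system. Section III derives the gap closings and the band-edge states. Sections IV and V determine the spin Zak phases and the spin Chern numbers. Section VI collects the conclusions and the open questions.

\section{Optical Raman superlattices in the continuum}

We take noninteracting two-component fermions in the potential of Ref.~\cite{Zhang}. Lengths are measured in $1/k_0$, where $\pi/k_0$ is the short lattice period, and energies in $E_R=\hbar^2k_0^2/2m$. The Hamiltonian is
\begin{align}
H={}&-\partial_x^2+V_1\cos^2x+V_2\cos^2\frac{x+\varphi}{2}\nonumber\\
&+[\Omega_1\sin2x+\Omega_2\cos(x+\theta)]\sigma_x .
\label{H}
\end{align}
The optical depths $V_{1,2}$ and Raman amplitudes $\Omega_{1,2}$ are real and of arbitrary size. Up to a constant energy, a negative $V_2$ or $\Omega_2$ amounts to a shift of the corresponding phase by $\pi$.

In the four-band model, the quantum spin Hall phases occupy the regions $|\alpha|>1$. Here $\alpha$ is the ratio of the uniform spin-flip hopping to the uniform spin-conserving hopping~\cite{Zhang}. The former is the integral of $\Omega_1\sin2x$ against two neighboring Wannier functions of the short lattice. Their product is even about the barrier between them, whereas $\sin2x$ is odd. The projection of Eq.~(\ref{H}) therefore gives $\alpha=0$. To decide whether other depths, fillings or cycles can give these phases, we work with Eq.~(\ref{H}) itself.

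\section{Spin-rotation symmetry and exact gap closings}

The spin-rotation symmetry $[H,\sigma_x]=0$ holds in the continuum as well. Apart from a common constant, $H$ acts in the subspaces $\sigma_x=\pm1$ as $h_\pm=h(z_\pm,w_\pm)$, where
\begin{gather}
h(z,w)=-\partial_x^2+(ze^{ix}+we^{2ix}+\text{c.c.}),\label{h}\\
z_\pm=\frac{V_2e^{i\varphi}\pm2\Omega_2e^{i\theta}}{4},\qquad
w_\pm=\frac{V_1\mp2i\Omega_1}{4}.\label{zw}
\end{gather}
Bloch states with quasimomentum $k$ are built from plane waves $|p\rangle\propto e^{ipx}$ with $p\in k+\mathbb Z$. We denote their energies by $E_1(k)\le E_2(k)\le\cdots$.

We use two standard facts about real periodic potentials~\cite{MW,Eastham}. No level is more than doubly degenerate. The $n$th gap of the full spectrum is the interval between $E_n(k_n)$ and $E_{n+1}(k_n)$, where $k_n=n/2$ modulo $1$.

Choose $b$ with $b^2=-w$, and define
\begin{gather}
P_n(z,w)=\prod_{\ell\in T_n}(z-\ell b),\label{P}\\
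T_n=\{-(n-1),-(n-3),\dots,n-1\}.\nonumber
\end{gather}
Since $T_n=-T_n$, this is a polynomial in $z$ and $w$ with real coefficients:
\begin{gather*}
P_1=z,\qquad P_2=z^2+w,\qquad P_3=z(z^2+4w),\\
P_4=(z^2+w)(z^2+9w),\quad\dots
\end{gather*}
We now show that, for all complex $z$ and $w$,
\begin{equation}
\text{gap $n$ is closed}\iff P_n(z,w)=0 .
\label{closing}
\end{equation}

\emph{Three-term form.} We apply Ince's substitution~\cite{MW} with a complex coefficient. Let $f=-be^{ix}-b^*e^{-ix}$, so that $f'^2=we^{2ix}+w^*e^{-2ix}+2|b|^2$. The second harmonic then cancels from $L=e^{-f}he^{f}$, and
\begin{gather}
L|p\rangle=(p^2-2|b|^2)|p\rangle+U_p|p+1\rangle+D_{p-1}|p-1\rangle,\nonumber\\
U_p=z-(2p+1)b,\qquad D_p=[z+(2p+1)b]^* .
\label{L}
\end{gather}
In this part of the argument $p\in n/2+\mathbb Z$, so $2p+1$ runs over the integers with the parity of $n-1$.

\emph{A necessary condition.} Suppose that no $U_p$ or $D_p$ vanishes. Let $u_p$ and $v_p$ be the Fourier coefficients of two eigenfunctions of $L$ with the same energy. Both obey
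\[
(p^2-2|b|^2-E)u_p+U_{p-1}u_{p-1}+D_pu_{p+1}=0 .
\]
Hence $K_p=u_pv_{p+1}-u_{p+1}v_p$ satisfies $D_pK_p=U_{p-1}K_{p-1}$. If one $K_p$ is nonzero, then all are, and $|K_p/K_{p-1}|\to1$ as $p\to\infty$. This is impossible, because the eigenfunctions are analytic and $K_p$ decays exponentially. Thus $K_p\equiv0$, and the recurrence makes the two eigenfunctions proportional.

Gap $n$ can therefore close only if $z=\ell b$ for an integer $\ell\equiv n-1\pmod 2$. For $b=0$ this means $z=0$, which is the free particle, and Eq.~(\ref{closing}) follows.

\emph{Which gaps close.} Now let $b\ne0$ and $z=\ell b$. Changing the sign of $b$ if necessary, we take $\ell\ge0$. Then $U_{(\ell-1)/2}=D_{-(\ell+1)/2}=0$, so the $\ell$-dimensional space
\[
\mathcal F=\operatorname{span}\{e^{f}e^{ipx}:\ |p|\le(\ell-1)/2\}
\]
is invariant under $h$. On $\mathcal F$, the self-adjoint operator $h$ is represented by a tridiagonal matrix with nonzero off-diagonal entries. Each eigenvector is fixed by its first component, so the $\ell$ eigenvalues are distinct.

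A function $\psi$ is orthogonal to $\mathcal F$ exactly when $v=e^f\psi$ has no Fourier component with $|p|\le(\ell-1)/2$. The operator acting on $v$ is $e^fhe^{-f}$, which is Eq.~(\ref{L}) with $b\to-b$. Its amplitudes for the steps $\pm(\ell+1)/2\to\pm(\ell-1)/2$ vanish. The parts of an eigenfunction $v$ with $p>0$ and $p<0$ thus solve the eigenvalue equation separately. At least one of them is nonzero. Since the operator is real, the complex conjugate of that part is a second, independent solution. Every level in $\mathcal F^\perp$ is therefore doubly degenerate. As threefold degeneracy is excluded, the $\ell$ levels in $\mathcal F$ are simple levels of $h$.

To order the levels, replace $(z,b)$ by $(sz,sb)$ with $0<s\le1$. The levels in $\mathcal F$ vary continuously and stay simple, so their positions in the ordered spectrum do not change. As $s\to0$ they tend to $p^2$ with $|p|\le(\ell-1)/2$, which are the lowest $\ell$ free levels. At $k=k_n$ we therefore have
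\[
E_1<\dots<E_\ell<E_{\ell+1}=E_{\ell+2}<E_{\ell+3}=E_{\ell+4}<\cdots .
\]
Gap $n$ is closed exactly when $n\ge\ell+1$, that is, when $\ell\in T_n$. This proves Eq.~(\ref{closing}).

\emph{Scale invariance.} Equation (\ref{closing}) has a strong consequence, because
\begin{equation}
P_n(sz,s^2w)=s^nP_n(z,w).
\label{scale}
\end{equation}
Any lattice with an open $n$th gap can be made arbitrarily weak, along $h_s=h(sz,s^2w)$, without closing that gap. Its topological invariants can thus be evaluated at small $s$ with no loss of exactness. We next find the states needed for this. All error terms below are uniform on compact sets of $(z,w)$ where $P_n\ne0$.

\emph{The band-edge state.} Write the momenta as $p\in\kappa-n/2+\mathbb Z$, and let $0\le\kappa\le1/4$. The plane waves with $p_L=\kappa-n/2$ and $p_R=\kappa+n/2$ have energies inside $I=[(n-1)^2/4,(n+1)^2/4]$. All other free energies lie a finite distance outside $I$, with $n-1$ of them below it. For small $s$, the levels of $h_s$ in $I$ are thus $E_n$ and $E_{n+1}$.

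Let $W=O(s)$ be the potential of $h_s$, and let $Q$ project onto the other plane waves. Eliminating them gives the exact $2\times2$ problem $F(E)c=Ec$ for $c=(c_L,c_R)^T$, where
\begin{align}
F(E)&=\operatorname{diag}(p_L^2,p_R^2)+\Sigma,\nonumber\\
\Sigma&=W+WQ(E-Qh_sQ)^{-1}QW ,
\end{align}
and $\Sigma$ is restricted to the two plane waves. The eigenstate of $h_s$ is $c_L|p_L\rangle+c_R|p_R\rangle+O(s)$, with $|c_L|^2+|c_R|^2=1$.

Since $\partial_EF\le0$, each ordered eigenvalue of $F(E)$ equals $E$ exactly once in $I$. The lower one does so at $E_n$ and the upper one at $E_{n+1}>E_n$. Band $n$ is therefore described by the nondegenerate lower eigenvector of $F(E_n)$.

At $\kappa=0$, complex conjugation exchanges the two plane waves, so $\Sigma_{RR}=\Sigma_{LL}$ for every $E\in I$. Moreover $\partial_\kappa\Sigma=O(s^2)$ at fixed $E$. Hence $F_{RR}-F_{LL}=2n\kappa+O(s^2\kappa)\ge0$, and the lower eigenvector satisfies
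\begin{equation}
|c_L|\ge1/\sqrt2\qquad(0\le\kappa\le1/4).
\label{cL}
\end{equation}
At $\kappa=0$ it has $c_R/c_L=-\Sigma_{RL}/|\Sigma_{RL}|$.

Expanding $\Sigma_{RL}$ in $W$ gives a convergent sum over paths from $-n/2$ to $n/2$. A step of length one carries a factor $s$, and a step of length two carries $s^2$. The lowest order is $s^n$, and only paths that never step backward contribute to it. With $E=n^2/4+O(s)$, the energy denominator at $p=j-n/2$ is $j(n-j)+O(s)$. Therefore $\Sigma_{RL}=s^n[B_n+O(s)]$, where $B_n=zy_{n-1}+wy_{n-2}$ and
\[
j(n-j)y_j=zy_{j-1}+wy_{j-2}\qquad(1\le j\le n-1),
\]
starting from $y_{-1}=0$ and $y_0=1$.

In terms of $y(\zeta)=\sum_{j<n}y_j\zeta^j$ and $\vartheta=\zeta\partial_\zeta$, these relations read
\[
[\vartheta(n-\vartheta)-z\zeta-w\zeta^2]\,y=-B_n\zeta^n+O(\zeta^{n+1}).
\]
Setting $y=e^{b\zeta}\sum_j\eta_j\zeta^j$ replaces $\vartheta$ by $\vartheta+b\zeta$ and cancels the $\zeta^2$ term. What remains is
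\[
j(n-j)\eta_j=[z-(n+1-2j)b]\,\eta_{j-1}\qquad(1\le j\le n-1),
\]
with $\eta_0=1$ and $B_n=[z+(n-1)b]\eta_{n-1}$. Thus
\begin{equation}
B_n=\frac{P_n(z,w)}{[(n-1)!]^2}.
\label{B}
\end{equation}
For real $z$ and $w$, the width $2s^n|B_n|$ reproduces the weak-coupling gap of Ref.~\cite{DM2}. What we need is the phase. At the top of band $n$,
\begin{equation}
\frac{c_R}{c_L}=-\frac{P_n}{|P_n|}+O(s),
\label{phase}
\end{equation}
and the bottom of band $n+1$ has the opposite sign.

\section{Topological phases characterized by spin Zak phases}

We begin with static lattices. For real $z$ and $w$, the reflection $x\to-x$ quantizes the total Zak phase $\gamma^{(n)}$ of the lowest $n$ bands. The factor $e^{i\gamma^{(n)}}$ is then the product of the parities of the occupied states at $k=0$ and $k=1/2$~\cite{Zak,Hughes}. This product is unchanged by the scaling (\ref{scale}), so we may let $s\to0$.

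At $k=k_n$, the occupied space consists of $n-1$ plane waves with symmetrically placed momenta and the band-edge state. By Eq.~(\ref{phase}), the latter has parity $-\sgn P_n$. At the other symmetric point, the occupied space consists of $n$ symmetrically placed plane waves. On $j$ such plane waves the reflection has determinant $(-1)^{\lfloor j/2\rfloor}$. Since $\lfloor(n-1)/2\rfloor+\lfloor n/2\rfloor=n-1$, we obtain
\begin{equation}
e^{i\gamma^{(n)}}=(-1)^n\sgn P_n(z,w).
\label{zak}
\end{equation}

Take $\Omega_1=0$ and $V_1>0$. For the dimerized lattice, $\varphi=\theta=0$, Eq.~(\ref{zak}) becomes
\begin{equation}
e^{i\gamma^{(n)}_\pm}=[-\sgn(V_2\pm2\Omega_2)]^n .
\end{equation}
The four chiral phases of Ref.~\cite{Zhang} thus have counterparts, protected by inversion, in every odd gap. Their boundaries are exactly $V_2=\pm2\Omega_2$ at all depths.

The staggered lattice, $\varphi=\theta=\pi/2$, is symmetric about $x=\pi/2$. Moving the origin there sends $(z,w)$ to $(iz,-w)$ and gives
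\begin{equation}
e^{i\gamma^{(n)}_\pm}=\sgn\prod_{\ell\in T_n}\big(V_2\pm2\Omega_2-2\ell\sqrt{V_1}\big).
\end{equation}
The phase diagram in the $(V_2,\Omega_2)$ plane is now a checkerboard of $(n+1)^2$ regions.

\section{Topological phases characterized by spin Chern numbers}

Let the laser parameters depend smoothly and periodically on $\tau\in[0,2\pi]$, which serves as a synthetic momentum or as a pump parameter. Suppose that gap $n$ stays open, and let $\Pi_\pm(k,\tau)$ project onto the periodic parts of the lowest $n$ Bloch states of $h_\pm$. The spin Chern numbers are
\begin{equation}
C^{(n)}_\pm=\frac{i}{2\pi}\int dk\,d\tau\,
\operatorname{Tr}\Pi_\pm[\partial_k\Pi_\pm,\partial_\tau\Pi_\pm].
\end{equation}
They count the atoms of each spin that are pumped toward negative $x$ in one adiabatic cycle~\cite{Thouless}. Our main result is that, for every $n$ and every such cycle,
\begin{equation}
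\boxed{\;C^{(n)}_\pm=\frac{1}{2\pi i}\oint d\ln P_n(z_\pm,w_\pm)\;}
\label{main}
\end{equation}
All six parameters in Eq.~(\ref{H}) may vary, and the lower gaps may close along the way. In view of Eq.~(\ref{B}), the lowest-order Bragg amplitude determines the topology at any lattice depth.

\emph{Derivation.} We drop the spin label. By Eqs.~(\ref{closing}) and (\ref{scale}), scaling the whole cycle to small $s$ changes neither side of Eq.~(\ref{main}). For $0\le\kappa\le1$, let $M(\kappa,\tau)$ map an occupied state to its Fourier coefficients at the $n$ momenta
\[
S_\kappa=\{\kappa-n/2+j:\ j=0,\dots,n-1\}.
\]
We claim that $M$ is invertible for small $s$.

For $1/4\le\kappa\le3/4$, the set $S_\kappa$ contains the lowest $n$ free states, which are uniformly separated from the rest. The claim is then immediate.

For $0\le\kappa\le1/4$, the lowest $n-1$ bands span the plane waves in $S_\kappa\setminus\{p_L\}$ up to $O(s)$. In a suitable orthonormal basis of occupied states, $\det M=c_L+O(s)$. This is nonzero by Eq.~(\ref{cL}).

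The range $3/4\le\kappa\le1$ follows by complex conjugation, since $-S_\kappa=S_{1-\kappa}$.

Applying $M^{-1}$ to the standard basis and orthonormalizing gives a frame $u_1,\dots,u_n$ that is smooth in $\kappa$ and periodic in $\tau$. With $A_\tau=i\sum_j\langle u_j|\partial_\tau u_j\rangle$, Stokes' theorem gives
\[
C^{(n)}=\frac1{2\pi}\oint d\tau\,[A_\tau(\kappa=1)-A_\tau(\kappa=0)] .
\]
The frames at $\kappa=0$ and $\kappa=1$ describe the same Bloch states. The matrix $g$ that takes the first to the second has $\arg\det g=\arg[\det M(0,\tau)/\det M(1,\tau)]$, and the integrand above is $-\partial_\tau\arg\det g$. Hence $C^{(n)}$ is the winding number of $\det M(1,\tau)/\det M(0,\tau)$.

The sets $S_0$ and $S_1$ differ only in that $-n/2$ is replaced by $n/2$. Up to a fixed sign, the ratio of determinants is therefore $c_R/c_L+O(s)$. By Eq.~(\ref{phase}) it winds as $P_n$ does, which proves Eq.~(\ref{main}).

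For a static short lattice with $w\ne0$, the result is a counting rule. Gap $n$ has $n$ equally spaced degeneracy points $z=\ell b$, $\ell\in T_n$, and each carries unit charge.

\emph{The phase-locked cycle.} Reference~\cite{Zhang} takes $\varphi=\theta=\tau$ at fixed amplitudes. Both $z_\pm$ then move counterclockwise on circles about the origin, and Eq.~(\ref{main}) gives
\begin{gather}
C^{(n)}_\pm=\#\{\ell\in T_n:\ |\ell|<r_\pm\},\label{locked}\\
r_\pm=\frac{|V_2\pm2\Omega_2|}{2\,(V_1^2+4\Omega_1^2)^{1/4}} .\nonumber
\end{gather}
The gap closes during the cycle exactly when $r_\pm\in T_n$. Table~\ref{tab} lists the first values. They are never negative, and the first gap always has $(C_+,C_-)=(1,1)$. This cycle therefore gives no quantum spin Hall phase at any depth or filling.

\begin{table}[t]
\caption{Chern number $C^{(n)}_\pm$ of the phase-locked cycle as a function of $r=r_\pm$, from Eq.~(\ref{locked}).}
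\label{tab}
\begin{ruledtabular}
\begin{tabular}{cccccc}
 & $n=1$ & $n=2$ & $n=3$ & $n=4$ & $n=5$\\ \hline
$0<r<1$ & 1 & 0 & 1 & 0 & 1\\
$1<r<2$ & 1 & 2 & 1 & 2 & 1\\
$2<r<3$ & 1 & 2 & 3 & 2 & 3\\
$3<r<4$ & 1 & 2 & 3 & 4 & 3\\
$4<r<5$ & 1 & 2 & 3 & 4 & 5
\end{tabular}
\end{ruledtabular}
\end{table}

Setting $\Omega_{1,2}=0$ gives the spinless pump of Ref.~\cite{Lohse}. With units restored, its transitions occur exactly at
\begin{equation}
V_2=2j\sqrt{V_1E_R},\qquad j=1,2,\dots,
\end{equation}
where the gaps $j+1,j+3,\dots$ close together. Between transitions, the lowest $\lfloor r\rfloor+1$ bands have Chern number $1$, and the higher bands alternate as $-1,1,-1,\dots$. The deep-lattice estimate of Ref.~\cite{Lohse} is the case $j=1$, which is thus exact at all depths.

\emph{Short lattices of any shape.} In the first gap, the obstruction cannot be removed by reshaping the short lattices. Consider $V(x)=V_s(x)+ze^{ix}+z^*e^{-ix}$, where $V_s$ is real, continuous and $\pi$-periodic. We show that the first gap is open whenever $z\ne0$. The sign argument is of the kind used for four-vertex theorems~\cite{OT}.

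If the gap were closed, every nonzero real solution at that energy would be antiperiodic over $2\pi$, with exactly one zero per period~\cite{Eastham}. The function $G(x)=V(x)-V(x+\pi)$ is a nonzero first harmonic, with zeros at some $x_0$ and at $x_0+\pi$. Choose a solution with $\psi(x_0)=0$, and set $\tilde\psi(x)=\psi(x+\pi)$. Then
\[
\int_0^{2\pi}G\psi\tilde\psi\,dx=\big[\psi'\tilde\psi-\psi\tilde\psi'\big]_0^{2\pi}=0 .
\]
However, $\psi\tilde\psi$ changes sign at exactly the same points as $G$. The integrand has one sign and is not identically zero, which is a contradiction.

We may therefore switch off $V_s$ without closing the gap, even if it depends on spin and on $\tau$. Equation (\ref{main}) then shows that $C^{(1)}_\pm$ is the winding number of $z_\pm$. The difference $C^{(1)}_+-C^{(1)}_-$ is the winding number of
\[
16z_+z_-^*=V_2^2-4\Omega_2^2+4iV_2\Omega_2\sin(\theta-\varphi).
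\]
It can be nonzero only if $V_2^2-4\Omega_2^2$ takes both signs during the cycle. No modulation of the phases alone can produce a quantum spin Hall phase in the first gap.

\emph{Quantum spin Hall phases of any order.} We thus fix $\varphi=0$ and $\theta=\pi/2$ and modulate the amplitudes, in the spirit of the Fu--Kane pump~\cite{FuKane}. Now $z_-=z_+^*$ and $w_-=w_+^*$, so $h_-$ is the mirror image of $h_+$. The two sectors have identical spectra at every $\tau$, and their $n$th gaps coincide. With $2n$ atoms per unit cell, $H$ is an insulator throughout any cycle that avoids $P_n=0$. Since $P_n$ has real coefficients, $C^{(n)}_-=-C^{(n)}_+$.

For example, take $\Omega_1=0$, a fixed $V_1>0$, and
\begin{equation}
V_2=\bar V\cos\tau,\qquad\Omega_2=\bar\Omega\sin\tau,
\label{cycle}
\end{equation}
with $\bar V,\bar\Omega>0$. The degeneracy points lie at $V_2=0$, $\Omega_2=\ell\sqrt{V_1}$. Whenever the ellipse avoids them,
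\begin{equation}
C^{(n)}_+=-C^{(n)}_-=\#\{\ell\in T_n:\ |\ell|\sqrt{V_1}<\bar\Omega\}.
\label{qsh}
\end{equation}
The first gap gives $(1,-1)$ for all such amplitudes, and reversing the cycle gives $(-1,1)$. For $\bar\Omega>(n-1)\sqrt{V_1}$, gap $n$ gives $(n,-n)$. No net charge is then pumped, while the pumped spin is $n\hbar$ per cycle. The cycle is time-reversal symmetric, $\sigma_yH(\tau)^*\sigma_y=H(-\tau)$, and its $Z_2$ index is $C^{(n)}_+\equiv n\pmod2$.

\emph{All pairs of spin Chern numbers.} Keep the short lattices static, with $b_\pm^2=-w_\pm\ne0$. The amplitudes $z_\pm$ can be chosen independently, through $V_2e^{i\varphi}=2(z_++z_-)$ and $\Omega_2e^{i\theta}=z_+-z_-$. For any integers with $|C_\pm|\le n$, take
\begin{equation}
z_\pm(\tau)=b_\pm\big[\,|C_\pm|-n+|C_\pm|e^{i\tau\sgn C_\pm}\big].
\end{equation}
Each circle avoids all degeneracy points of gap $n$ and encloses exactly $|C_\pm|$ of them. The spin Chern numbers are therefore $(C_+,C_-)$. A uniform Raman term $\Omega_0(\tau)\sigma_x$ changes no eigenstate, and it can be chosen to align the centers of the two gaps. This realizes $(2n+1)^2$ insulating phases in gap $n$. They exhaust the single-lap cycles, because a simple closed curve gives $|C^{(n)}_\pm|\le n$ by Eq.~(\ref{main}).

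With more laps, the lowest $N$ gaps can be programmed independently. Let $z$ wind $m_\ell$ times around $\ell b$ for $0\le\ell<N$, and zero times around $\ell b$ for $-N<\ell<0$. Then $C^{(n)}=m_{n-1}+m_{n-3}+\cdots$. This relation is triangular, so every sequence $(C^{(1)},\dots,C^{(N)})\in\mathbb Z^N$ occurs, separately for each spin.

\emph{Broken spin-rotation symmetry.} Without conservation of $\sigma_x$, the spin Chern numbers remain defined as long as $\Pi\sigma_x\Pi$ is invertible on the occupied space~\cite{Prodan}. Let $\Delta$ be the smallest width of the common gap during the cycle. Add any lattice-periodic perturbation of norm $\epsilon<\Delta/3$, such as a two-photon detuning. The gap stays open, and the Davis--Kahan inequality~\cite{DK} bounds the change of the occupied projector by
\[
\|\Pi-\Pi_0\|\le\frac{\epsilon}{\Delta-\epsilon}<\frac12 .
\]
For a normalized occupied state $\psi$,
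\[
\|(1-\Pi)\sigma_x\psi\|=\|[\sigma_x,\Pi-\Pi_0]\psi\|<1,
\]
so $\Pi\sigma_x\psi\ne0$. This holds throughout the switching-on of the perturbation. The spin Chern numbers therefore keep the values (\ref{main}).

\emph{Detection by a quench.} The scale invariance also allows a dynamical measurement. Prepare atoms with $\sigma_x=\pm1$ in the plane wave $|{-n/2}\rangle$, and suddenly turn on the weak lattice $h_s$ at a fixed $\tau$. By Eq.~(\ref{phase}), the state at time $t$ is
\[
\cos\frac{\delta t}{2}\,|{-n/2}\rangle-ie^{i\chi}\sin\frac{\delta t}{2}\,|n/2\rangle+O(s),
\]
up to a global phase. Here $\delta$ is the width of gap $n$ and $\chi=\arg P_n$. The density develops a grating $1+\sin(\delta t)\sin(nx+\chi)$, up to $O(s)$. Recording its phase at $\delta t=\pi/2$ around the cycle gives the winding number of $P_n$. For small $s$ this integer equals the spin Chern number of the original, deep lattice.

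\section{Summary and Outlook}

We have determined the spin Chern numbers of the continuum optical Raman superlattice for all gaps, depths and cycles. One polynomial $P_n$ controls gap $n$. Its zeros are the gap closings, its sign gives the quantized Zak phase, and its winding number is the Chern number. The phase-locked cycle supports only nonnegative spin Chern numbers. Amplitude modulation yields quantum spin Hall phases of any order and, with a uniform Raman term, every pair of spin Chern numbers in a common gap.

These results concern noninteracting atoms, and for $n>1$ they rely on the potential having only two harmonics. They decide whether a gap is open, but give no lower bound on its width at finite depth. High gaps can be narrow, so the cycle (\ref{cycle}) with $n\le3$ is the natural first experiment. It remains open whether exact phase boundaries exist for strong noncommuting Raman potentials, or for superlattices with other period ratios.

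\begin{thebibliography}{99}

\bibitem{Atala} M. Atala \emph{et al.}, Nat. Phys. \textbf{9}, 795 (2013).

\bibitem{Thouless} D. J. Thouless, Phys. Rev. B \textbf{27}, 6083 (1983).

\bibitem{Lohse} M. Lohse, C. Schweizer, O. Zilberberg, M. Aidelsburger, and I. Bloch, Nat. Phys. \textbf{12}, 350 (2016); arXiv:1507.02225.

\bibitem{Nakajima} S. Nakajima \emph{et al.}, Nat. Phys. \textbf{12}, 296 (2016).

\bibitem{Wang} L. Wang, M. Troyer, and X. Dai, Phys. Rev. Lett. \textbf{111}, 026802 (2013); arXiv:1301.7435.

\bibitem{Wei} R. Wei and E. J. Mueller, Phys. Rev. A \textbf{92}, 013609 (2015); arXiv:1502.04208.

\bibitem{Mei} F. Mei, S.-L. Zhu, Z.-M. Zhang, C. H. Oh, and N. Goldman, Phys. Rev. A \textbf{85}, 013638 (2012).

\bibitem{Schweizer} C. Schweizer, M. Lohse, R. Citro, and I. Bloch, Phys. Rev. Lett. \textbf{117}, 170405 (2016).

\bibitem{FuKane} L. Fu and C. L. Kane, Phys. Rev. B \textbf{74}, 195312 (2006).

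\bibitem{Liu} X.-J. Liu, Z.-X. Liu, and M. Cheng, Phys. Rev. Lett. \textbf{110}, 076401 (2013).

\bibitem{Wu} Z. Wu \emph{et al.}, Science \textbf{354}, 83 (2016).

\bibitem{Song} B. Song \emph{et al.}, Sci. Adv. \textbf{4}, eaao4748 (2018).

\bibitem{Zhang} J.-H. Zhang, B.-B. Wang, F. Mei, J. Ma, L. Xiao, and S. Jia, \emph{Topological optical Raman superlattices}, arXiv:2404.11233.

\bibitem{MW} W. Magnus and S. Winkler, \emph{Hill's Equation} (Interscience, New York, 1966).

\bibitem{DM1} P. Djakov and B. Mityagin, J. Approx. Theory \textbf{135}, 70 (2005).

\bibitem{DM2} P. Djakov and B. Mityagin, J. Funct. Anal. \textbf{242}, 157 (2007); arXiv:math-ph/0509034.

\bibitem{Schmidt} B. Schmidt and B. Friedrich, \emph{Supersymmetry and eigensurface topology of the planar quantum pendulum}, arXiv:1404.2243.

\bibitem{Yamakoshi} T. Yamakoshi and S. Watanabe, \emph{Fast and selective inter-band transfer of ultracold atoms in bichromatic lattices permitting Dirac points}, arXiv:1806.04322.

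\bibitem{Eastham} M. S. P. Eastham, \emph{The Spectral Theory of Periodic Differential Equations} (Scottish Academic Press, Edinburgh, 1973).

\bibitem{Zak} J. Zak, Phys. Rev. Lett. \textbf{62}, 2747 (1989).

\bibitem{Hughes} T. L. Hughes, E. Prodan, and B. A. Bernevig, Phys. Rev. B \textbf{83}, 245132 (2011).

\bibitem{OT} V. Ovsienko and S. Tabachnikov, Selecta Math. (N.S.) \textbf{2}, 297 (1996).

\bibitem{Prodan} E. Prodan, Phys. Rev. B \textbf{80}, 125327 (2009).

\bibitem{DK} C. Davis and W. M. Kahan, SIAM J. Numer. Anal. \textbf{7}, 1 (1970).

\end{thebibliography}

\end{document}
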